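\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title{The semidefinite programming bound for kissing numbers from Laplace's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Trace}{\operatorname{Trace}}

\begin{document}

\begin{abstract}
The Bachoc--Vallentin bound for spherical codes rests on the positivity of certain matrices of polynomials in three variables. We obtain this positivity in one line by applying Laplace's formula for the Gegenbauer polynomials twice. This gives a short, self-contained proof of the bound, which uses no spherical harmonics, orthogonality relations or addition theorems, and does not assume Schoenberg's theorem.
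\end{abstract}

\maketitle

\section{Introduction}

How many non-overlapping unit balls of $\R^n$ can touch a given one? The answer is the kissing number $\tau_n$. More generally, for $0<\theta\leq\pi$, let $A(n,\theta)$ be the largest size of a subset of the unit sphere $\Sn$ whose distinct points have inner product at most $\cos\theta$. Then $\tau_n=A(n,\pi/3)$.

P.~Delsarte, J.M.~Goethals and J.J.~Seidel \cite{DGS} bounded $A(n,\theta)$ by a linear program. Its constraints say that the Gegenbauer polynomials $P_k^n$ satisfy, for every finite $C\subset\Sn$,
\begin{equation}\label{pos1}
\sum_{(x,y)\in C^2}P_k^n(x\cdot y)\geq 0.
\end{equation}
This program determines $\tau_8$ and $\tau_{24}$ (\cite{Le}, \cite{OS}), but not $\tau_3$ or $\tau_4$. Following A.~Schrijver's work on binary codes \cite{S}, C.~Bachoc and F.~Vallentin \cite{BV} added constraints on triples,
\begin{equation}\label{pos2}
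\sum_{(e,x,y)\in C^3}S_k^n(e\cdot x,e\cdot y,x\cdot y)\succeq 0,
\end{equation}
where the $S_k^n$ are explicit matrices of polynomials and $\succeq 0$ means positive semidefinite. Their main theorem \cite[Th.~4.2]{BV} is the resulting semidefinite programming bound. By computer, they used it to recover $\tau_3=12$ and $\tau_4=24$ and to improve the upper bounds for $n=5,6,7,9,10$.

The original proof decomposes the polynomials on the sphere under the stabilizer of a point. The simplest proof we know in the literature has three steps.
\begin{enumerate}
\item By a theorem of I.J.~Schoenberg \cite{Sch}, the kernel $P_k^m(x\cdot y)$ is positive semidefinite on $S^{m-1}$.
\item O.R.~Musin \cite[Th.~3.1, Rem.~3.2]{M1} deduces \eqref{pos2} from the case $m=n-1$ by projecting onto $e^\perp$.
\item One sums over the triples of the code (\cite[Sec.~4]{BV2}; see \cite[Sec.~2]{M2} for the form needed here).
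\end{enumerate}
For a recent account see \cite[Sec.~6.1]{GN}. The last two steps are easy, and the substance lies in the first, which is quoted. It is usually proved from the addition theorem for Gegenbauer polynomials, or by developing spherical harmonics and identifying their reproducing kernel (see \cite[Rem.~3.1]{M1} and \cite[Ch.~9]{AAR}).

In this paper we replace all of that by one calculation. Laplace's formula writes $P_k^m(x\cdot y)$ as the average of $(\hat x\cdot y)^k$ over certain complex vectors $\hat x$ with $\hat x\cdot\hat x=0$. If we make the same substitution for $y$, all terms of the polynomial but the leading one vanish, and we find
\[
\E\,(\hat x\cdot\hat y)^k=\gamma\,P_k^m(x\cdot y),\qquad \gamma>0.
\]
The left side is the inner product of the real vectors $\E\,\hat x^{\otimes k}$ and $\E\,\hat y^{\otimes k}$. So \eqref{pos1} and \eqref{pos2} are sums of squares. Laplace's formula itself takes one integration by parts in one variable, which we include.

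The projection and the count of triples are taken from the papers cited above. Laplace's formula is classical \cite[Sec.~18.10]{DLMF}, as is the use of isotropic vectors and trace-free tensors to describe harmonic polynomials. Closest to our calculation are the formulas of H.~De~Bie, F.~Sommen and M.~Wutzig \cite{DSW}, which express the reproducing kernels of spherical harmonics as integrals of plane waves over Stiefel manifolds. Explicit tensor factorizations of related kernels of degrees $2$ and $4$ appear in \cite{Si}. Our contribution is the proof of Theorem~\ref{gram}, for which we know no earlier source.

Section~\ref{review} recalls the Gegenbauer polynomials and proves Laplace's formula. Section~\ref{matrices} establishes \eqref{pos1} and \eqref{pos2}. Section~\ref{bound} states and proves the bound.

\section{Review of the Gegenbauer Polynomials}\label{review}

For $m\geq2$, the Gegenbauer polynomials normalized by $P_k^m(1)=1$ are defined by $P_0^m=1$, $P_1^m=t$ and
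\begin{equation}\label{rec}
(k+m-2)P_{k+1}^m=(2k+m-2)\,t\,P_k^m-kP_{k-1}^m\qquad(k\geq1).
\end{equation}
By induction,
\[
P_k^m(t)=\sum_{0\leq j\leq k/2}\gamma_j\,t^{k-2j}\qquad\text{with }\gamma_0>0,
\]
where the $\gamma_j$ depend on $m$ and $k$. We extend the product $x\cdot y=\sum_j x_jy_j$ to $\CC^m$ bilinearly, without complex conjugation, and we make $P_k^m$ homogeneous:
\begin{equation}\label{hom}
G_k^m(x,y):=\sum_{0\leq j\leq k/2}\gamma_j\,(x\cdot y)^{k-2j}\big((x\cdot x)(y\cdot y)\big)^j,\qquad x,y\in\CC^m.
\end{equation}
This polynomial is symmetric in $x$ and $y$, and equals $P_k^m(x\cdot y)$ for real unit vectors.

To each $x\in\R^m$ we attach the random vector
\[
\hat x:=x+\ii w,\qquad w\text{ uniform on }\{w\in\R^m: w\cdot x=0,\ |w|=|x|\}.
\]
For $m=2$ and $x\neq0$ this set has two points, and for $x=0$ we have $\hat x=0$. In all cases $\hat x$ is isotropic: $\hat x\cdot\hat x=|x|^2-|w|^2=0$. We write $\E$ for expectation.

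\begin{lemma}[Laplace's formula]\label{laplace}
For all $x\in\R^m$ and $z\in\CC^m$,
\[
G_k^m(x,z)=\E\,(\hat x\cdot z)^k.
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $z$, so we may take $z$ real. By homogeneity we may take $|x|=|z|=1$. Write $z=tx+sp$, where $p$ is a unit vector orthogonal to $x$ and $s^2=1-t^2$. Then
\[
Z:=\hat x\cdot z=t+\ii s\omega,\qquad\text{where }\omega=w\cdot p.
\]
We must show that $L_k:=\E Z^k$ equals $P_k^m(t)$. Clearly $L_0=1$ and $L_1=t$.

For $m\geq3$, the variable $\omega$ is a coordinate of a uniform point of $S^{m-2}$, so its density on $(-1,1)$ is proportional to $(1-\omega^2)^{(m-4)/2}$. Integration by parts gives, for every polynomial $g$,
\[
\E\,(1-\omega^2)g'(\omega)=(m-2)\,\E\,\omega g(\omega).
\]
This also holds for $m=2$, where $\omega=\pm1$ and both sides vanish. Take $g=\ii sZ^k$ with $k\geq1$. Since $s^2(1-\omega^2)=Z^2-2tZ+1$ and $\ii s\omega=Z-t$, we get
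\[
-k\,(L_{k+1}-2tL_k+L_{k-1})=(m-2)(L_{k+1}-tL_k),
\]
which is the recurrence \eqref{rec}.
\end{proof}

\section{Semidefinite Matrices}\label{matrices}

For $z\in\CC^m$, let $z^{\otimes k}\in\CC^{m^k}$ be the vector of all products $z_{j_1}\cdots z_{j_k}$, so that $y^{\otimes k}\cdot z^{\otimes k}=(y\cdot z)^k$. For $x\in\R^m$ define
\[
\Phi_k^m(x):=\gamma_0^{-1/2}\,\E\,\hat x^{\otimes k}.
\]
This vector is real, because $\hat x$ and its complex conjugate have the same distribution.

\begin{theorem}\label{gram}
For all $m\geq2$, $k\geq0$ and $x,y\in\R^m$,
\[
G_k^m(x,y)=\Phi_k^m(x)\cdot\Phi_k^m(y).
\]
\end{theorem}

\begin{proof}
Choose $\hat x$ and $\hat y$ independently. Then
\[
\gamma_0\,\Phi_k^m(x)\cdot\Phi_k^m(y)=\E\,(\hat x\cdot\hat y)^k=\E\,G_k^m(x,\hat y)=\gamma_0\,\E\,(x\cdot\hat y)^k=\gamma_0\,G_k^m(y,x).
\]
The second equality is Lemma~\ref{laplace} for the average over $\hat x$. The third holds because $\hat y\cdot\hat y=0$ leaves only the term $j=0$ in \eqref{hom}. The fourth is Lemma~\ref{laplace} for the average over $\hat y$.
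\end{proof}

We now define the matrices of \cite{BV}. Fix $n\geq3$ and $d\geq0$. For $0\leq k\leq d$, let $\mathbf p_k(u)$ be any column vector of $d-k+1$ real polynomials, and put
\begin{align*}
Q_k^{n-1}(u,v,t)&:=\big((1-u^2)(1-v^2)\big)^{k/2}\,P_k^{n-1}\Big(\frac{t-uv}{\sqrt{(1-u^2)(1-v^2)}}\Big),\\
Y_k^n(u,v,t)&:=Q_k^{n-1}(u,v,t)\;\mathbf p_k(u)\,\mathbf p_k(v)^{\mathsf T}.
\end{align*}
Here $Q_k^{n-1}$ is read as the polynomial obtained by expanding $P_k^{n-1}$. Let $S_k^n$ be the average of $Y_k^n$ over the six permutations of $u,v,t$. It is a symmetric matrix, since $Y_k^n(u,v,t)^{\mathsf T}=Y_k^n(v,u,t)$. The matrices in \cite[Th.~3.2]{BV} are the special case in which the entries of $\mathbf p_k$ are certain positive multiples of $P_0^{n+2k},\ldots,P_{d-k}^{n+2k}$.

\begin{corollary}\label{positivity}
For every finite $C\subset\Sn$ and every $e\in\Sn$,
\begin{equation}\label{posY}
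\sum_{(x,y)\in C^2}Y_k^n(e\cdot x,e\cdot y,x\cdot y)\succeq0.
\end{equation}
Moreover, \eqref{pos1} and \eqref{pos2} hold.
\end{corollary}

\begin{proof}
By Theorem~\ref{gram}, the sum in \eqref{pos1} equals $\big|\sum_{x\in C}\Phi_k^n(x)\big|^2$.

Identify $e^\perp$ isometrically with $\R^{n-1}$, and let $x'=x-(e\cdot x)e\in e^\perp$. For $u=e\cdot x$, $v=e\cdot y$ and $t=x\cdot y$ we have $x'\cdot y'=t-uv$, $x'\cdot x'=1-u^2$ and $y'\cdot y'=1-v^2$. Hence
\[
Q_k^{n-1}(u,v,t)=G_k^{n-1}(x',y')=\Phi_k^{n-1}(x')\cdot\Phi_k^{n-1}(y').
\]
So the sum in \eqref{posY} is $MM^{\mathsf T}$, where $M=\sum_{x\in C}\mathbf p_k(e\cdot x)\,\Phi_k^{n-1}(x')^{\mathsf T}$.

Finally, sum \eqref{posY} over $e\in C$. Permuting $e,x,y$ permutes their three inner products in all six ways, so replacing $Y_k^n$ by $S_k^n$ does not change the sum over $C^3$. This gives \eqref{pos2}.
\end{proof}

\section{The Semidefinite Programming Bound}\label{bound}

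Write $\langle A,B\rangle=\Trace(AB)$ for symmetric matrices; this is nonnegative when $A,B\succeq0$. Let $I=[-1,\cos\theta]$ and
\[
D=\{(u,v,t)\in I^3: u\leq v\leq t,\ 1+2uvt-u^2-v^2-t^2\geq0\}.
\]

\begin{theorem}[Bachoc and Vallentin {\cite[Th.~4.2]{BV}}]\label{main}
Let $a_1,\ldots,a_d\geq0$, let $\left(\begin{smallmatrix}b_{11}&b_{12}\\b_{12}&b_{22}\end{smallmatrix}\right)\succeq0$, and for $0\leq k\leq d$ let $F_k\succeq0$ have the same size as $S_k^n$. Put
\[
f(u)=\sum_{k=1}^d a_kP_k^n(u),\qquad F(u,v,t)=\sum_{k=0}^d\langle F_k,S_k^n(u,v,t)\rangle,
\]
and suppose that
\begin{align}
f(u)+3F(u,u,1)+2b_{12}+b_{22}&\leq-1&&\text{for all }u\in I,\label{pairs}\\
F(u,v,t)+b_{22}&\leq0&&\text{for all }(u,v,t)\in D.\label{triples}
\end{align}
Then
\[
A(n,\theta)\leq1+\sum_{k=1}^d a_k+b_{11}+\langle F_0,S_0^n(1,1,1)\rangle.
\]
\end{theorem}

\begin{proof}
Let $C\subset\Sn$ consist of $N\geq1$ points whose mutual inner products lie in $I$. By Corollary~\ref{positivity} and the hypotheses, each of the three terms of
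\[
\sum_{C^2}f(x\cdot y)+\sum_{C^3}F(e\cdot x,e\cdot y,x\cdot y)+N\big(b_{11}+2(N-1)b_{12}+(N-1)^2b_{22}\big)
\]
is nonnegative. Sort the pairs and triples by their number of distinct points. There are $N(N-1)$ ordered pairs and $N(N-1)(N-2)$ ordered triples of distinct points, and these two numbers add up to $N(N-1)^2$. Since $F$ is symmetric in its variables, the expression above equals
\begin{align*}
&N\big(f(1)+F(1,1,1)+b_{11}\big)\\
&\quad+\sum_{x\neq y}\big(f(x\cdot y)+3F(x\cdot y,x\cdot y,1)+2b_{12}+b_{22}\big)\\
&\quad+\sum_{e,x,y\text{ distinct}}\big(F(e\cdot x,e\cdot y,x\cdot y)+b_{22}\big).
\end{align*}
By \eqref{pairs}, the second line is at most $-N(N-1)$. The Gram determinant of $e,x,y$ is nonnegative, so the inner products of three distinct points of $C$, once put in increasing order, lie in $D$. By \eqref{triples}, the third line is therefore at most $0$. Hence
\[
N-1\leq f(1)+F(1,1,1)+b_{11}.
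\]
It remains to note that $f(1)=\sum_k a_k$, and that $F(1,1,1)=\langle F_0,S_0^n(1,1,1)\rangle$ because $Q_k^{n-1}(1,1,1)=0$ for $k\geq1$.
\end{proof}

\begin{remark}
Theorem~\ref{main} covers the exact matrices and constraints of \cite{BV}, for all $n\geq3$, $d$ and $\theta$. The numerical bounds of \cite[Sec.~5]{BV} come from feasible solutions found by computer. These solutions apply unchanged, and we have not recomputed them. The interpretation of $Y_k^n$ as the zonal matrix of an isotypic component, by which it was discovered, is not needed for the bound and is not reproved here.
\end{remark}

\end{document}
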